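\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newlist{rome}{enumerate}{2}
\setlist[rome]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbb A}\newcommand{\bI}{\mathbb I}\newcommand{\bU}{\mathbb U}
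\newcommand{\one}{\mathbf 1}\newcommand{\un}{{\ast}}
\newcommand{\Set}{\mathrm{Set}}\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\VCat}{\cV\text{-}\Cat}\newcommand{\op}{\mathrm{op}}
\newcommand{\Dfib}[1]{\mathrm{DFib}_{/#1}}
\newcommand{\el}{{\textstyle\int}}
\newcommand{\id}{\mathrm{id}}\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\Psh}{Psh}

\title[The range of the internal Grothendieck construction]{The exact range of the internal Grothendieck construction for enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moser, Sarazola and Verdugo identify presheaves on a $\cV$-category with internal discrete fibrations when $\cV$ is cartesian closed and extensive. We determine all closed monoidal categories $\cV$ for which such a natural identification exists. The fibrations may be internal to any category with finite limits, and $\cV$-categories may be internalized by any functor. The possible bases are the categories of internal presheaves over an extensive category with a tensor product of convolution type, and every identification reduces to one explicit construction.

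In particular, there is none for abelian groups, chain complexes or nontrivial quantales. Among all closed monoidal structures on strict $n$-categories, for $n\leq\omega$, only the cartesian one admits such an identification. We also find the exact conditions under which our construction turns representations into terminal objects and, for locally presentable $\cV$, weighted colimits into conical ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The cartesian picture}
A presheaf of sets can be replaced by its category of elements, which is a discrete fibration. This replacement loses no information, turns representations into terminal objects, and turns weighted limits into conical ones.

Moser--Sarazola--Verdugo \cite{MSV} prove enriched versions of these facts, for a base $\cV$ that is cartesian closed and extensive and has pullbacks; see also Verity \cite{Ver}. They use the internalization functor $\Int\colon\VCat\to\Cat(\cV)$ of Cottrell--Fujii--Power \cite{CFP}, and attach to a presheaf $F$ on $\cC$ an internal category $\el_\cC F$ with objects of objects and of morphisms
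\[ \textstyle\bigsqcup_A FA\qquad\text{and}\qquad\bigsqcup_{A,B}\cC(A,B)\times FB. \]
Their Theorems A, B and C give the following.
\begin{enumerate}[label=(\Alph*)]
\item The functor $\el_\cC$ is an equivalence from presheaves on $\cC$ to internal discrete fibrations over $\Int\cC$.
\item A pair $(C,x)$ represents $F$ exactly when it is an internal terminal object of $\el_\cC F$.
\item The $W$-weighted limits are the conical internal limits indexed by $\el W$, and dually for colimits.
\end{enumerate}

\subsection*{Monoidal bases}
For a general tensor product the formulas above break down, as there is no projection $\cC(A,B)\otimes FB\to FB$. This only rules out one construction. We could change the functor $\Int$, or internalize in a category other than $\cV$, and sometimes this works. If $\cV$ is the category of presheaves on a monoidal category $\cM$ with Day convolution \cite{Day}, then presheaves on $\cC$ are ordinary presheaves on the free completion of $\cC$ under tensors by objects of $\cM$. Mandell--May--Schwede--Shipley \cite[\S2]{MMSS} use this device for modules over a monoid, and Lucyshyn-Wright \cite{LW} studies the completion as the \emph{enveloping actegory}.

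We therefore leave both choices open. A \emph{Grothendieck construction} for $\cV$ in a category $\cE$ with finite limits is a functor $J\colon\VCat\to\Cat(\cE)$ together with equivalences
\[ \el_\cC\colon\Psh(\cC)\xrightarrow{\ \simeq\ }\Dfib{J\cC} \]
that are natural in $\cC$; see Definition~\ref{defn:GC}. No relation between $\cV$ and $\cE$ is assumed. We ask which monoidal categories admit one, and when (B) and (C) hold for it.

\subsection*{New results for monoidal \texorpdfstring{$\cV$}{V}}
A \emph{convolution presentation} of $\cV$ over $\cE$ identifies $\cV$ with the discrete fibrations over an internal category $\bU$ such that $\cE_{/\bU_0}$ is extensive. It further requires that tensoring with an object respects families of representables indexed by objects of $\cE$; see Definition~\ref{defn:pres}. This notion makes no reference to $\cV$-categories. Theorems~\ref{thm:equiv}, \ref{thm:ext} and~\ref{thm:class} give our main result.

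\begin{theoremA}\label{thmA}
Let $\cV$ be a monoidal category and $\cE$ a category with finite limits.
\begin{rome}
\item Every convolution presentation of $\cV$ over $\cE$ yields a Grothendieck construction for $\cV$ in $\cE$.
\item If $\cV$ is closed, then every Grothendieck construction for $\cV$ in $\cE$ arises in this way, up to natural Morita equivalence. If one exists, then $\cV$ is extensive and has finite limits.
\end{rome}
\end{theoremA}

The case $\bU=\un$ of (i) is statement (A), now without closedness. Part (i) also covers objects graded by an internal monoid, and every closed monoidal structure on a presheaf category. Its proof combines an internal version of the enveloping actegory with the use of extensivity in \cite{CFP,MSV}. By (ii), there are no further closed examples. For instance, no choice of $\cE$ and $J$ makes (A) true for abelian groups, chain complexes, pointed sets or Lawvere's base $[0,\infty]$.

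To our knowledge, no result like (ii) has appeared before. It concerns internal discrete fibrations in the usual sense. It does not address Aguiar's internal categories in a monoidal category \cite{Agu}, the enriched fibrations of Beardsley--Wong \cite{BW}, or the cartesian fibrations for which Gepner--Heine \cite{GH} obtain a Grothendieck construction compatible with the Gray tensor product.

\subsection*{The case \texorpdfstring{$\cV=n\Cat$}{V=nCat}}
The leading example in \cite{MSV} is the category of strict $n$-categories. It is extensive, and it carries non-cartesian closed structures, such as the funny tensor product \cite{FLK} and the Gray tensor products \cite{Gray}. In Theorem~\ref{thm:ncat} we decide our criterion for all closed structures at once.

\begin{theoremA}\label{thmB}
Let $0\leq n\leq\omega$. A closed monoidal structure on $n\Cat$ admits a Grothendieck construction if and only if it is cartesian. Moreover, if there is one in $\cE$, then some slice of $\cE$ is equivalent to $n\Cat$.
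\end{theoremA}

So both the cartesian product and the passage to double $n$-categories in \cite{MSV} are forced.

\subsection*{Representations and weighted colimits}
We call a presentation \emph{pointed} if the unit of $\cV$ is representable. We call it \emph{rigid} if, in addition, families of representables have duals and these duals detect isomorphisms; see Definition~\ref{defn:rigid}. The presentation with $\bU=\un$ is rigid. Theorems~\ref{thm:rep} and~\ref{thm:colim} state the following.

\begin{theoremA}\label{thmC}
Let $\cV$ be a closed monoidal category with a convolution presentation, and consider the associated Grothendieck construction.
\begin{rome}
\item Statement \textup{(B)} holds if and only if the presentation is pointed.
\item Statement \textup{(C)} holds for colimits if the presentation is rigid. For a pointed presentation of a locally presentable $\cV$, rigidity is also necessary.
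\end{rome}
\end{theoremA}

\section{Enriched and internal presheaves}

We fix notation for the two kinds of presheaves, and then define Grothendieck constructions. Terminal and initial objects are written $\un$ and $\emptyset$.

\subsection{Enriched presheaves}
Let $(\cV,\otimes,I)$ be a monoidal category, whose constraints we suppress. No symmetry is assumed. We call $\cV$ \textbf{closed} if all functors $X\otimes-$ and $-\otimes X$ have right adjoints. Our $\cV$-categories are small, with compositions $c\colon\cC(A,B)\otimes\cC(B,C)\to\cC(A,C)$ and identities $i_A\colon I\to\cC(A,A)$.

A \textbf{presheaf} $F$ on $\cC$ consists of objects $FA\in\cV$ and a unital and associative action $\ev\colon\cC(A,B)\otimes FB\to FA$. Presheaves and equivariant families of maps form a category $\Psh(\cC)$. For symmetric closed $\cV$ it is the category of $\cV$-functors $\cC^\op\to\cV$. For the $\cV$-category $\one$ with one object and hom-object $I$, we have $\Psh(\one)=\cV$. We write $K^*$ for restriction along a $\cV$-functor $K$, and $F\otimes X$ for the presheaf $A\mapsto FA\otimes X$. The Yoneda lemma gives a natural bijection
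\begin{equation}\label{eq:yoneda}
\Psh(\cC)(\cC(-,C)\otimes X,F)\cong\cV(X,FC).
\end{equation}

\subsection{Internal discrete fibrations}
Let $\cE$ have finite limits, and let $\bA$ be an internal category to $\cE$, with source and target maps $s,t\colon\bA_1\to\bA_0$. For $E\in\cE$, we write $\bA(E)$ for the ordinary category $\cE(E,\bA)$.

An \textbf{internal discrete fibration} $P$ over $\bA$ is an internal functor $P\to\bA$ whose square of target maps is a pullback. It amounts to its object of objects $|P|\to\bA_0$ with an action $\bA_1\times_{\bA_0}|P|\to|P|$. These form a category $\Dfib{\bA}$. The \textbf{constant} fibration at $E$ is $\Delta E=\bA\times E$. The \textbf{free} fibration $y(u)$ on $u\colon E\to\bA_0$ has $|y(u)|=\bA_1\times_{\bA_0}E$, formed using $t$ and $u$ and mapping to $\bA_0$ by $s$. It is the $E$-indexed family of slices of $\bA$ over $u$, and has a projection $\tau_u\colon y(u)\to\Delta E$. We use three facts.
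\begin{enumerate}[label=(F\arabic*)]
\item The functor $|{-}|\colon\Dfib{\bA}\to\cE_{/\bA_0}$ is monadic with left adjoint $y$ \cite[Proposition~2.21]{Joh}. So maps $y(u)\to P$ are the lifts of $u$ to $|P|$. If $T$ is the induced comonad and $\varepsilon$ its counit, then $TTP\rightrightarrows TP\to P$ is a coequalizer, which we call \textbf{canonical}.
\item Every map $y(u)\to\Delta D$ is $\Delta k\circ\tau_u$ for a unique $k\colon E\to D$. For $k\colon E'\to E$, the induced map $k_*\colon y(uk)\to y(u)$ is the pullback of $\Delta k$ along $\tau_u$.
\item The morphisms $u\to v$ of $\bA(E)$ are the maps $y(u)\to y(v)$ over $\Delta E$. They act on lifts by precomposition.
\end{enumerate}
The last two follow from the adjunction and the formula for $|y(u)|$.

\subsection{Extensivity}
A category $\cE$ with small coproducts is \textbf{extensive} if the coproduct functors $\prod_\sigma\cE_{/E_\sigma}\to\cE_{/\bigsqcup E_\sigma}$ are equivalences. In the presence of pullbacks, this holds exactly when coproducts are stable under pullback and disjoint; compare \cite{CLW}. Indeed, these functors have right adjoints given by pullback. Stability says that the counits are invertible, and disjointness then says that the units are.

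\subsection{Grothendieck constructions}
Pairs $(\cC,F)$ with $F\in\Psh(\cC)$ form a category. A morphism $(\cC,F)\to(\cD,F')$ is a $\cV$-functor $K\colon\cC\to\cD$ with a map $F\to K^*F'$.

\begin{defn}\label{defn:GC}
A \textbf{Grothendieck construction} for $\cV$ in a category $\cE$ with finite limits consists of functors $\cC\mapsto J\cC$ and $(\cC,F)\mapsto\el_\cC F$ with values in $\Cat(\cE)$, and a natural family of internal discrete fibrations $\pi_F\colon\el_\cC F\to J\cC$, such that
\begin{rome}
\item each functor $\el_\cC\colon\Psh(\cC)\to\Dfib{J\cC}$ is an equivalence,
\item for $K\colon\cC\to\cD$ and $F\in\Psh(\cD)$, the map $\el_\cC K^*F\to(JK)^*\el_\cD F$ is invertible.
\end{rome}
\end{defn}

For the construction of \cite{MSV}, these conditions are Theorem~A and the naturality statement in \S3.2 of that paper.

\section{The Grothendieck construction of a presentation}\label{sec:constr}

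In this section, $\cV$ is any monoidal category and $\cE$ has finite limits. We define presentations in \S\ref{sub:pres}, give the construction in \S\ref{sub:constr}, and prove that it is an equivalence in \S\ref{sub:equiv}.

\subsection{Convolution presentations}\label{sub:pres}
Suppose given an internal category $\bU$ to $\cE$ and an equivalence of ordinary categories $\cV\simeq\Dfib{\bU}$. We use it to transport $y$, $\Delta$, $T$ and $|{-}|$ to $\cV$. The terminal object of $\cV$ is a monoid in a unique way.

\begin{defn}\label{defn:pres}
A \textbf{convolution presentation} of $\cV$ over $\cE$, or simply a presentation, consists of such an equivalence and of monoid actions $\rho_E\colon\un\otimes\Delta E\to\Delta E$, natural in $E\in\cE$. For $X\in\cV$ and $u\colon E\to\bU_0$, put
\[ \tau_{X,u}=\rho_E\circ({!}\otimes\tau_u)\colon X\otimes y(u)\to\Delta E. \]
We require the following.
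\begin{enumerate}[label=(P\arabic*)]
\item The category $\cE_{/\bU_0}$ is extensive.
\item For all $X$, $u$ and $k\colon E'\to E$, the square below is a pullback.
\[ \begin{tikzcd}[column sep=large]
X\otimes y(uk)\ar[r,"X\otimes k_*"]\ar[d,"\tau_{X,uk}"']&X\otimes y(u)\ar[d,"\tau_{X,u}"]\\
\Delta E'\ar[r,"\Delta k"']&\Delta E
\end{tikzcd} \]
\item Each functor $X\otimes-$ preserves canonical coequalizers.
\end{enumerate}
For a $\cV$-category $\cC$, we write $\Delta_\cC E$ for the presheaf with constant value $\Delta E$ and action $\rho_E\circ({!}\otimes\Delta E)$.
\end{defn}

Condition (P3) is automatic if $\cV$ is closed. It is also automatic if $\bU$ has only identity morphisms, since $\varepsilon$ is then invertible.

\begin{ex}\label{ex:pres}
Let $\cE$ be extensive with finite limits.
\begin{enumerate}
\item For $\cV=\cE$ with the cartesian product, take $\bU=\un$ and $\rho=\id$. Then $\tau_{X,u}$ is the projection $X\times E\to E$, and (P2) holds.
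\item Let $M$ be a monoid in $\cE$, and $\cV=\cE_{/M}$ with tensor product $X\times Y\to M\times M\to M$. Let $\bU$ be $M$ with only identity morphisms. Then $\Delta E=M\times E$, and we let $\rho$ be multiplication. Again $\tau_{X,u}$ is given by the projection $X\times E\to E$, and (P2) holds.
\item Let $\cE=\Set$, and let $\cV$ be the presheaves on a small category $\bU$, with any monoidal structure such that each $X\otimes-$ preserves colimits. Let $\rho_E$ be the coproduct of $E$ copies of $\un\otimes\un\to\un$. Then (P2) holds because $X\otimes y(u)=\bigsqcup_{x\in E}X\otimes\bU(-,ux)$.
\end{enumerate}
\end{ex}

\subsection{Definition}\label{sub:constr}
Fix a presentation. For $X\in\cV$ and $u,v\colon E\to\bU_0$, an \textbf{$X$-arrow} $f\colon u\rightsquigarrow v$ is a map $f\colon y(u)\to X\otimes y(v)$ with $\tau_{X,v}f=\tau_u$. Since $\rho$ is unital, (F3) shows that the $I$-arrows are the morphisms of $\bU(E)$. There are three operations on such an arrow $f$.
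\begin{itemize}
\item A map $h\colon X\to X'$ gives the $X'$-arrow $h_\sharp f=(h\otimes y(v))f$.
\item An $X'$-arrow $g\colon v\rightsquigarrow w$ gives $f;g=(X\otimes g)f$. This is an $(X\otimes X')$-arrow because $\rho$ is associative.
\item A map $k\colon E'\to E$ gives, by (P2), a unique $X$-arrow $f|_k\colon uk\rightsquigarrow vk$ with $(X\otimes k_*)f|_k=fk_*$.
\end{itemize}
Composition is associative, unital and natural in $X$ and $X'$. By uniqueness, restriction is functorial in $k$ and commutes with the other two operations.

\begin{lemma}\label{lem:factor}
Let $u\colon E\to\bU_0$ and $w\colon D\to\bU_0$. Every map $\phi\colon y(u)\to X\otimes y(w)$ equals $(X\otimes k_*)f$ for a unique $k\colon E\to D$ and a unique $X$-arrow $f\colon u\rightsquigarrow wk$.
\end{lemma}
\begin{proof}
Any such factorization satisfies $\tau_{X,w}\phi=\Delta k\circ\tau_u$. By (F2) there is exactly one such $k$, and by (P2) there is then exactly one $f$.
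\end{proof}

Take $w=\id_{\bU_0}$ and put $H_X=|X\otimes y(\id_{\bU_0})|$. By the lemma, maps $E\to H_X$ correspond to triples $(u,v,f)$ with $f\colon u\rightsquigarrow v$ an $X$-arrow. Precomposition corresponds to restriction.

\begin{constr}\label{constr:int}
For a $\cV$-category $\cC$, define an internal category $\Int_\bU\cC$ by
\[ \textstyle(\Int_\bU\cC)_0=\bigsqcup_A\bU_0,\qquad(\Int_\bU\cC)_1=\bigsqcup_{A,B}H_{\cC(A,B)}. \]
A $\cC(A,B)$-arrow $u\rightsquigarrow v$ has source $(A,u)$ and target $(B,v)$. By (P1), the object of composable pairs is $\bigsqcup_{A,B,C}H_{\cC(A,B)}\times_{\bU_0}H_{\cC(B,C)}$, and similarly for triples. So we may define the structure and check the axioms on generalized elements of the summands. The composite of $f$ and $g$ is $c_\sharp(f;g)$, and the identity of $(A,u)$ is $(i_A)_\sharp\id_{y(u)}$. The axioms follow from those of $\cC$. A $\cV$-functor $K$ acts by $(A,u)\mapsto(KA,u)$ and $f\mapsto(K_{A,B})_\sharp f$.

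In the same way, a discrete fibration over $\Int_\bU\cC$ amounts to objects $P_A\to\bU_0$ and the following structure. For a $\cC(A,B)$-arrow $f\colon u\rightsquigarrow v$ and a lift $x$ of $v$ to $P_B$, there is a lift $f\cdot x$ of $u$ to $P_A$, and this action is unital, associative and compatible with restriction.

For $F\in\Psh(\cC)$, we define $\el_\cC F$ by $P_A=|FA|$ and
\begin{equation}\label{eq:action}
f\cdot x=\ev\circ(\cC(A,B)\otimes x)\circ f\qquad\text{for }x\colon y(v)\to FB.
\end{equation}
The presheaf axioms make this action unital and associative. The construction is functorial in $(\cC,F)$, and formula \eqref{eq:action} shows that it satisfies Definition~\ref{defn:GC}(ii).
\end{constr}

\begin{ex}
In Example~\ref{ex:pres}(1) we have $H_X=X$, and we recover the construction of \cite{MSV}. In (2), a morphism $A\to B$ of degree $m$ gives morphisms $(A,mm')\to(B,m')$, as in the smash product of a group-graded category \cite{CM}. In (3) with Day convolution, we get the enveloping actegory.
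\end{ex}

\subsection{Proof of the equivalence}\label{sub:equiv}
The next lemma takes the place of the coend formula for Day convolution.

\begin{lemma}\label{lem:coend}
Let $X,Y,Z\in\cV$. Suppose that to each $X$-arrow $f\colon u\rightsquigarrow v$ and each $x\colon y(v)\to Y$ is assigned a map $f\cdot x\colon y(u)\to Z$. Suppose that, whenever they make sense for a map $k$ of $\cE$ and $I$-arrows $g,h$, the following equations hold:
\[ f|_k\cdot(xk_*)=(f\cdot x)k_*,\qquad(g;f)\cdot x=(f\cdot x)g,\qquad(f;h)\cdot x=f\cdot(xh). \]
Then there is a unique $m\colon X\otimes Y\to Z$ with $f\cdot x=m(X\otimes x)f$ for all $f$ and $x$.
\end{lemma}
\begin{proof}
Let $\hat x\colon E\to|Y|$ be the transpose of $x$, so that $\hat x_*\colon y(v)\to TY$ satisfies $\varepsilon_Y\hat x_*=x$. By Lemma~\ref{lem:factor}, every map $y(u)\to X\otimes TY$ is uniquely of the form $[f,x]\coloneqq(X\otimes\hat x_*)f$. Note that $(X\otimes\varepsilon_Y)[f,x]=(X\otimes x)f$.

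By the first equation and the Yoneda lemma, $[f,x]\mapsto f\cdot x$ defines a map $|X\otimes TY|\to|Z|$ over $\bU_0$. By the second it is equivariant, and so it defines $m'\colon X\otimes TY\to Z$.

A map $y(u)\to X\otimes TTY$ has the form $[f,z]$ with $z\colon y(v)\to TY$. In turn, $z=[h,x]$ for an $I$-arrow $h$. We compute
\[ (X\otimes\varepsilon_{TY})[f,z]=[f;h,x],\qquad(X\otimes T\varepsilon_Y)[f,z]=[f,xh]. \]
So $m'$ coequalizes these two maps by the third equation. By (P3), there is a unique $m$ with $m'=m(X\otimes\varepsilon_Y)$, and this equality is the required condition.
\end{proof}

\begin{theorem}\label{thm:equiv}
For every presentation and every $\cV$-category $\cC$, the functor
\[ \el_\cC\colon\Psh(\cC)\to\Dfib{\Int_\bU\cC} \]
is an equivalence. Hence Construction~\ref{constr:int} is a Grothendieck construction.
\end{theorem}
\begin{proof}
Let $(P_A)_A$ be a discrete fibration. Letting an $I$-arrow $g$ act as $(i_A)_\sharp g$ makes $P_A$ a discrete fibration over $\bU$. So we may assume that $P_A=|FA|$ for objects $FA\in\cV$.

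The action of $\cC(A,B)$-arrows satisfies the equations of Lemma~\ref{lem:coend}. The first is compatibility with restriction, and the others follow from associativity of the action and the unit laws of $\cC$. Hence there are unique maps $\ev\colon\cC(A,B)\otimes FB\to FA$ satisfying \eqref{eq:action}. Since identities act trivially, $\ev(i_A\otimes FA)x=x$ for all $x\colon y(u)\to FA$. So $\ev$ is unital.

For associativity, put $X=\cC(A,B)$ and $X'=\cC(B,C)$. We compare two maps $X\otimes X'\otimes FC\to FA$. By (P3), we may precompose them with $X\otimes X'\otimes\varepsilon_{FC}$. By the uniqueness in Lemma~\ref{lem:coend} for $Y=X'\otimes T(FC)$, we may further precompose with the maps $(X\otimes[g,x])f$. The results are $c_\sharp(f;g)\cdot x$ and $f\cdot(g\cdot x)$, which agree. So $F$ is a presheaf, and $\el_\cC$ is essentially surjective.

Applied to $\el_\cC F$, the first paragraph returns the original action of $\bU$ on $|FA|$. A map $\el_\cC F\to\el_\cC F'$ is therefore a family of maps $\alpha_A\colon FA\to F'A$ in $\cV$ with $\alpha_A(f\cdot x)=f\cdot(\alpha_Bx)$. By the uniqueness in Lemma~\ref{lem:coend}, this says that $\alpha$ commutes with $\ev$. So $\el_\cC$ is fully faithful.
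\end{proof}

\begin{rem}\label{rem:constant}
We have $\Int_\bU\one\cong\bU$, and $\el_\one$ is the given equivalence. For $F=\Delta_\cC D$, formula \eqref{eq:action} gives $f\cdot(\Delta k\circ\tau_v)=\Delta k\circ\tau_u$, so $\el_\cC\Delta_\cC D\cong\Delta D$. Thus $\el_\cC$ commutes with the actions of $\cE$ by products with constant objects. Whenever these actions define $\cE$-enrichments, as they do in \cite{MSV}, it is an enriched equivalence.
\end{rem}

\section{Classification of Grothendieck constructions}

In this section, we fix an arbitrary Grothendieck construction for $\cV$ in $\cE$. We put $\bU=J\one$ and use the equivalence $\el_\one\colon\cV\simeq\Dfib{\bU}$. We obtain (P1) in \S\ref{sub:ext} and the rest of a presentation in \S\ref{sub:class}.

\subsection{Necessity of extensivity}\label{sub:ext}

\begin{lemma}\label{lem:initial}
The categories $\cE$ and $\cV$ have strict initial objects.
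\end{lemma}
\begin{proof}
Let $\bA$ be the image under $J$ of the empty $\cV$-category. Every discrete fibration over $\bA$ is invertible. For $y(\id)$, this says that $s\colon\bA_1\to\bA_0$ is invertible, so $\bA$ has only identity morphisms. For $y(u)$, it then says that every map $u\colon E\to\bA_0$ is invertible.

Hence for each $D$ there is a map $\bA_0\cong\bA_0\times D\to D$. It is unique, because the equalizer of two such maps is invertible. So $\bA_0$ is a strict initial object of $\cE$, and $\Delta\bA_0$ is one of $\cV$.
\end{proof}

If $\cV$ is closed or cartesian, it follows that $X\otimes\emptyset$ and $\emptyset\otimes X$ are initial.

\begin{theorem}\label{thm:ext}
If $\cV$ is closed or cartesian, then $\cE_{/\bU_0}$ and $\cV$ are extensive and have finite limits.
\end{theorem}
\begin{proof}
View a set $S$ as a $\cV$-category with hom-objects $I$ on the diagonal and $\emptyset$ elsewhere, so that $\Psh(S)=\cV^S$. Put $\bA=JS$. The elements $\sigma\in S$ and the $\cV$-functor $S\to\one$ give internal functors $j_\sigma\colon\bU\to\bA$ and $p\colon\bA\to\bU$ with $pj_\sigma=\id$. By Definition~\ref{defn:GC}, we have an equivalence
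\begin{equation}\label{eq:product}
(j_\sigma^*)_\sigma\colon\Dfib{\bA}\to(\Dfib{\bU})^S.
\end{equation}
Let $\bA^\sigma$ be the subterminal fibration whose $\sigma$-component is $\un$ and whose other components are $\emptyset$. Every $P\in\Dfib{\bA}$ is the coproduct of the $P\times\bA^\sigma$. The subobjects $A^\sigma=|\bA^\sigma|$ of $\bA_0$ are pairwise disjoint, and $j_\sigma\colon\bU_0\to\bA_0$ factors through $A^\sigma$.

\emph{Step 1: given a morphism $a\to a'$ in $\bA(E)$, the map $a$ factors through $A^\sigma$ if and only if $a'$ does.}
By \eqref{eq:product}, there is a map $\Delta\bU_0\to\Delta\bA_0$ in $\Dfib{\bA}$ whose $\sigma$-component is $\Delta j_\sigma$. It amounts to a map $\chi\colon\bA_0\times\bU_0\to\bA_0$ such that $\chi(a,u)=\chi(a',u)$ whenever there is a morphism $a\to a'$. The preimage of $\Delta A^\sigma$ is $\bA^\sigma\times\Delta\bU_0$, as one checks on components. So $\chi(a,u)$ factors through $A^\sigma$ if and only if $a$ does. Taking $u=pa$ proves the claim.

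\emph{Step 2: for $z\colon E\to\bA_0$, the object $E$ is the coproduct of the $E^\sigma=z^{-1}A^\sigma$.}
By Step 1, we have $y(z)\times\bA^\sigma=y(z|_{E^\sigma})$. So $y(z)$ is the coproduct of the $y(z|_{E^\sigma})$. Mapping into $\Delta D$ and using (F2) gives $\cE(E,D)\cong\prod_\sigma\cE(E^\sigma,D)$. This coproduct is disjoint. It is stable under pullback, since the argument applies to every composite $E'\to E\to\bA_0$.

\emph{Step 3: every family of maps $u_\sigma\colon E_\sigma\to\bU_0$ has a coproduct of this kind.}
By \eqref{eq:product}, there is a map $P\to\Delta\bU_0$ in $\Dfib{\bA}$ with components isomorphic to the $\Delta u_\sigma$. Write $(a,w)\colon|P|\to\bA_0\times\bU_0$ for its underlying map. By Step 2, there is a map $r\colon\bA_0\to\bA_0$ restricting to $j_\sigma p$ on each $A^\sigma$. Let $E\subseteq|P|$ be defined by the equations $ra=a$ and $pa=w$, and let $z=a|_E$. Then $E^\sigma$ is the subobject of $|P|$ defined by $a=j_\sigma w$. This is the graph of $u_\sigma$ in $|j_\sigma^*P|\cong\bU_0\times E_\sigma$. Hence $E^\sigma\cong E_\sigma$.

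So $\cE_{/\bU_0}$ has small coproducts, and they are disjoint and stable. The conservative functor $|{-}|\colon\cV\to\cE_{/\bU_0}$ creates finite limits. By stability it also creates coproducts. Therefore $\cV$ is extensive too.
\end{proof}

\subsection{The associated presentation}\label{sub:class}
Suppose now that $\cV$ is closed. Let $\cT$ be the terminal $\cV$-category, whose presheaves are the objects with an action of the monoid $\un$. Transport the functor $\Delta\colon\cE\to\Dfib{J\cT}$ along the equivalence $\el_\cT$. Constant fibrations pull back to constant fibrations, so the resulting presheaves have underlying objects $\Delta E\in\cV$. This defines actions $\rho_E$, natural in $E$. Restricting along $\cC\to\cT$ gives isomorphisms $\el_\cC\Delta_\cC E\cong\Delta E$, natural in $E$ and $\cC$.

For $C\in\cC$ and $u\colon E\to\bU_0$, let $(C,u)\colon E\to(J\cC)_0$ be the image of $u$ under $J(C\colon\one\to\cC)$.

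\begin{lemma}\label{lem:free}
There is an isomorphism $\el_\cC(\cC(-,C)\otimes y(u))\cong y(C,u)$, natural in $u\in\cE_{/\bU_0}$. Under it, $\tau_{(C,u)}$ corresponds to the map to $\Delta_\cC E$ with components $\tau_{\cC(A,C),u}$.
\end{lemma}
\begin{proof}
By \eqref{eq:yoneda}, maps $\cC(-,C)\otimes y(u)\to F$ are lifts of $u$ to $|FC|$. By Definition~\ref{defn:GC}(ii), these are lifts of $(C,u)$ to $|\el_\cC F|$, that is, maps $y(C,u)\to\el_\cC F$. These bijections are natural in $F$ and $u$, and $\el_\cC$ is an equivalence. This gives the isomorphism. For $F=\Delta_\cC E$, the map $\tau_{(C,u)}$ corresponds to the lift $(u,\id_E)$, that is, to $\tau_u$. Its transpose under \eqref{eq:yoneda} has the stated components.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\cV$ be closed. Then $(\bU,\rho)$ is a convolution presentation of $\cV$ over $\cE$. Moreover, there are fully faithful internal functors
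\[ \Theta_\cC\colon\Int_\bU\cC\to J\cC, \]
natural in $\cC$, such that $\Theta_\cC^*\el_\cC$ is isomorphic to the functor of Construction~\ref{constr:int}. In particular $\Theta_\cC$ is a Morita equivalence, meaning that $\Theta_\cC^*$ is an equivalence on discrete fibrations.
\end{theorem}
\begin{proof}
Condition (P1) is Theorem~\ref{thm:ext}, and (P3) follows from closedness. For (P2), let $\cC$ have objects $0$ and $1$, with $\cC(0,1)=X$, $\cC(1,0)=\emptyset$ and endomorphism objects $I$. By (F2), the map $y(1,uk)\to y(1,u)$ is a pullback of $\Delta k$. Transport this square to $\Psh(\cC)$ and evaluate at $0$, which preserves limits by \eqref{eq:yoneda}. By Lemma~\ref{lem:free}, the result is the square in (P2).

Now let $\cC$ be arbitrary, and define $\Theta_\cC$ on objects by $(A,u)\mapsto(A,u)$. By (F3) and Lemma~\ref{lem:free}, morphisms $(A,u)\to(B,v)$ in $J\cC(E)$ are maps
\[ \cC(-,A)\otimes y(u)\to\cC(-,B)\otimes y(v) \]
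over $\Delta_\cC E$. By \eqref{eq:yoneda}, these are the $\cC(A,B)$-arrows $u\rightsquigarrow v$. Under this bijection, identities become $(i_A)_\sharp\id$, composition becomes $c_\sharp(f;g)$, pullback along $\Delta k$ becomes restriction, and the action by precomposition becomes \eqref{eq:action}. This defines the fully faithful $\Theta_\cC$ and identifies $\Theta_\cC^*\el_\cC$. By Theorem~\ref{thm:equiv}, it follows that $\Theta_\cC^*$ is an equivalence.

For $K\colon\cC\to\cD$, the functors $JK\circ\Theta_\cC$ and $\Theta_\cD\circ\Int_\bU K$ agree on objects. The two images of an arrow act in the same way on every $\el_\cD F$, hence on every free fibration. So they are equal by (F3).
\end{proof}

\begin{cor}
Let $\cV$ be a monoidal category that is not equivalent to the terminal category.
\begin{rome}
\item If $\cV$ is closed, and has a zero object or is a preorder, then it admits no Grothendieck construction.
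\item If $\cV$ is cartesian, then it admits one if and only if it is extensive and has finite limits.
\item If $\cV$ is closed and admits one with $J\one=\un$, then $\cV\simeq\cE$ is cartesian and extensive, and the construction is Morita equivalent to that of \cite{MSV}.
\end{rome}
\end{cor}
\begin{proof}
If a zero object is strict initial, then all objects are initial. The same holds in a preorder with disjoint coproducts, since there $X\sqcup X\cong X$. This proves (i). Part (ii) follows from Theorems~\ref{thm:equiv} and~\ref{thm:ext} and Example~\ref{ex:pres}(1).

In (iii), condition (P2) for $E\to\un$ reads $X\otimes E\cong(X\otimes\un)\times E$. Taking $X=\un$ and $E=I$ shows that $I$ is terminal. Then $\rho=\id$ by unitality, and (P2) says that the projections exhibit $X\otimes E$ as a product. So the presentation is that of Example~\ref{ex:pres}(1).
\end{proof}

\section{The case of strict \texorpdfstring{$n$}{n}-categories}

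After a general lemma in \S\ref{sub:retract}, we show in \S\ref{sub:ncat} that $n\Cat$ is a category of internal presheaves only over itself, up to slicing. We deduce Theorem~\ref{thmB} in \S\ref{sub:monoidal}.

\subsection{Retracts of free fibrations}\label{sub:retract}

\begin{lemma}\label{lem:retract}
Let $\bU$ be an internal category to a category $\cE$ with finite limits, and let $P\in\Dfib{\bU}$ be a retract of a free fibration. Then there are maps $q\colon P\to\Delta Q$ and $v\colon Q\to\bU_0$ such that $P$ is a retract of $y(v)$ over $\Delta Q$. Moreover, the functor
\[ q^*\colon\cE_{/Q}\to\Dfib{\bU},\qquad E\mapsto P\times_{\Delta Q}\Delta E, \]
has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every map $q^*E\to\Delta D$ is the projection to $\Delta E$ followed by $\Delta k$, for a unique $k\colon E\to D$.
\item It has a right adjoint.
\end{enumerate}
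\end{lemma}
\begin{proof}
Let $\sigma\colon P\to y(u)$ and $r\colon y(u)\to P$ satisfy $r\sigma=\id$. By (F2), we have $\tau_u\sigma r=\Delta l\circ\tau_u$ for an endomorphism $l$ of the domain of $u$. Let $j$ be the equalizer of $l$ and the identity, let $Q$ be its domain, and put $v=uj$. Since $\Delta l\circ\tau_u\sigma=\tau_u\sigma$, we can write $\tau_u\sigma=\Delta j\circ q$. By (F2), we get $\sigma=j_*\sigma'$ with $\tau_v\sigma'=q$. The map $r'=rj_*$ satisfies $r'\sigma'=\id$ and
\[ \Delta j\circ qr'=\tau_u\sigma rj_*=\Delta(lj)\circ\tau_v=\Delta j\circ\tau_v. \]
So $qr'=\tau_v$, which proves the first claim.

Hence $q^*$ is a retract of the functor $(h\colon E\to Q)\mapsto y(vh)$, compatibly with the projections to $\Delta E$. That functor satisfies (a) by (F2), and has the right adjoint $X\mapsto Q\times_{\bU_0}|X|$. Both properties pass to retracts, the second because idempotents split in $\cE_{/Q}$.
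\end{proof}

\subsection{Presentations of the underlying category}\label{sub:ncat}
Let $0\leq n\leq\omega$, and suppose that $n\Cat\simeq\Dfib{\bU}$ for an internal category $\bU$ to a category $\cE$ with finite limits. We regard a $k$-cell also as an identity cell of each higher dimension. Let $\Sigma X$ have two objects, with $X$ as the hom from the first to the second and only identities otherwise. The free $k$-cell is $C_k=\Sigma^k\un$. Its boundary $\partial C_k=\Sigma^k\emptyset$ is its largest proper subobject.

The counit $TC_k\to C_k$ is a coequalizer, so it does not factor through $\partial C_k$. It therefore hits the top cell, and has a section. So Lemma~\ref{lem:retract} applies to each $C_k$. For $k=0$ it gives a map $b\colon\un\to\Delta B$.

\begin{prop}\label{prop:ncat}
The functor $b^*\colon\cE_{/B}\to n\Cat$ is an equivalence.
\end{prop}

The functor $b^*$ preserves finite limits, is fully faithful by (a), and has a right adjoint by (b). The map $b$ makes $\bU$ an internal category to $\cE_{/B}$ with the same discrete fibrations, and the constant fibrations are now given by $b^*$.

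For the rest of this subsection we replace $\cE$ by $\cE_{/B}$. Thus $\Delta$ is the inclusion of a full coreflective subcategory $\cE\subseteq n\Cat$ that is closed under finite limits. Being coreflective, it is closed under colimits and retracts. If it contains $C_m$, then it contains the lower-dimensional free cells, as well as $\partial C_m$ and $\partial C_{m+1}$.

\begin{lemma}\label{lem:nonidentity}
If $m<n$ and $C_m\in\cE$, then some object of $\cE$ has a non-identity $(m+1)$-cell.
\end{lemma}
\begin{proof}
Suppose not. Then each cell $z$ of an object of $\cE$ has equal $m$-dimensional source and target, which we denote by $\bar z$. Let $X=\Sigma^m(0\to1\to2)$, and let $X_{01},X_{12},X_{02}\subseteq X$ be the suspensions of the three edges. The map $X\to C_m$ induces a map $|X|\to\bU_0\times C_m\to C_m$. The preimage of $\partial C_m$ is $|\Sigma^m\emptyset|$, which is contained in both $|X_{01}|$ and $|X_{12}|$.

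Let $N$ be the set of cells $z$ of $|X|$ such that $\bar z$ lies in $|X_{01}|$ or in $|X_{12}|$. It is closed under sources, targets, and composition along cells of dimension at least $m$. If $z,z'\in N$ are composable along a cell of dimension less than $m$, then one of $\bar z,\bar z'$ lies over $\partial C_m$, hence in both subobjects. So their composite is in $N$, and $N$ is a sub-$n$-category.

The action $\bU_1\times_{\bU_0}|X|\to|X|$ commutes with $z\mapsto\bar z$ and preserves $|X_{01}|$ and $|X_{12}|$. So it preserves $N$. Let $N'\subseteq|X|$ be the coreflection of $N$ into $\cE$. A map to $|X|$ from an object of $\cE$ factors through $N'$ exactly when it lands in $N$. Hence $N'$ is stable under the action and contains $|X_{01}|$ and $|X_{12}|$. It thus defines a subobject of $X$ containing $X_{01}$ and $X_{12}$, which must be $X$. Therefore $N=|X|$.

Choose an $(m+1)$-cell $w$ of $TX_{02}\subseteq TX$ that $\varepsilon$ sends to the top cell of $X_{02}$. Its image under $\tau\colon TX\to|X|$ is an identity, so it lies in $|X_{01}|$ or in $|X_{12}|$. By (F2), $w$ lies in $TX_{01}$ or in $TX_{12}$. Then the top cell of $X_{02}$ lies in $X_{01}$ or in $X_{12}$, a contradiction.
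\end{proof}

\begin{lemma}\label{lem:step}
If $m<n$ and $C_m\in\cE$, then $C_{m+1}\in\cE$.
\end{lemma}
\begin{proof}
Let $\alpha\colon a_0\to a_1$ be the top cell of $C_{m+1}$, and let $q\colon C_{m+1}\to Q$ be given by Lemma~\ref{lem:retract}. By (a), each projection $q^*E\to E$ is a reflection into $\cE$. In particular, every $(m+1)$-cell of an object $E\in\cE$ is the image of $q\alpha$ under a unique map $Q\to E$.

\emph{Step 1: the shape of $Q$.}
The collapse $C_{m+1}\to C_m$ factors through $q$. Let $Q_\partial\in\cE$ be the preimage of $\partial C_m$ in $Q$. Then $q^*Q_\partial=\partial C_m$ lies in $\cE$, so its reflection $\partial C_m\to Q_\partial$ is invertible. Hence $Q=\Sigma^mQ'$ for some $Q'$, and $q$ is the suspension of a map $C_1\to Q'$.

For any map $C_m\to Q$, the reflection $q^*C_m\to C_m$ cannot factor through $\partial C_m\in\cE$, since the identity of $C_m$ would then do so. Thus $q$ is surjective on $m$-cells, and the only objects of $Q'$ are $qa_0$ and $qa_1$.

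\emph{Step 2: let $h\colon E\to Q$ be a map in $\cE$, and $\delta$ an $(m+1)$-cell of $E$ such that $h\delta$ is parallel to $q\alpha$. Then some $(m+1)$-cell parallel to $\delta$ lies over $q\alpha$.}
Let $d\colon Q\to E$ send $q\alpha$ to $\delta$. By Step 1, the map $hd$ fixes all $m$-cells. Let $R$ be the pullback of $hd$ along $q$. If $R\to C_{m+1}$ landed in $\partial C_{m+1}$, then (a) would give a map $Q\to\partial C_{m+1}$ sending $qa_0$ to $a_0$ and $qa_1$ to $a_1$. This is impossible, as $q\alpha$ would have no image. So $hd\gamma=q\alpha$ for some $(m+1)$-cell $\gamma$. It goes from $qa_0$ to $qa_1$, and $d\gamma$ is the required cell.

\emph{Step 3: $qa_0\neq qa_1$.}
Otherwise, apply Step 2 to $qa_0\colon C_m\to Q$ and the identity of the top cell of $C_m$. It shows that $q\alpha$ is an identity. Then so are all $(m+1)$-cells of objects of $\cE$, contrary to Lemma~\ref{lem:nonidentity}.

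\emph{Step 4: there is no $(m+1)$-cell $qa_1\to qa_0$.}
Suppose that there is one, and let $g\colon Q\to Q$ send $q\alpha$ to it. Form
\[ E=Q\sqcup_{C_m}Q\sqcup_{C_m}Q \]
by gluing $qa_1$ in each copy to $qa_0$ in the next, and let $h=(\id,g,\id)\colon E\to Q$. The three copies of $q\alpha$ compose to a cell $x\to x'$ with $hx=qa_0$ and $hx'=qa_1$. By Step 2, $q^*E$ has an $(m+1)$-cell $(a_0,x)\to(a_1,x')$.

By (b), $q^*E$ is the colimit of the pullbacks of the five pieces of $E$. Let $Z$ be the zigzag $0\to1\leftarrow2\to3$. Map the pullbacks of the three copies of $Q$ to $\Sigma^mZ$ by projecting to $C_{m+1}$, and then including the suspended edges $0\to1$, $2\to1$ and $2\to3$, respectively. The two copies of $C_m$ lie over $qa_1$ and $qa_0$. By Step 3, their pullbacks project into the subobjects of $C_{m+1}$ generated by $a_1$ and $a_0$, respectively, where the adjacent inclusions agree. We obtain a map $q^*E\to\Sigma^mZ$ sending $(a_0,x)$ to $0$ and $(a_1,x')$ to $3$. But $Z$ has no morphism $0\to3$, a contradiction.

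By Steps 1, 3 and 4, the map $C_1\to Q'$ has a retraction. So $C_{m+1}$ is a retract of $Q$, and lies in $\cE$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ncat}]
We have $C_0=\un\in\cE$. By Lemma~\ref{lem:step}, all free cells lie in $\cE$. So the counit of the coreflection is bijective on cells, and $\cE=n\Cat$.
\end{proof}

\subsection{Closed monoidal structures}\label{sub:monoidal}

\begin{theorem}\label{thm:ncat}
Let $0\leq n\leq\omega$. A closed monoidal structure on $n\Cat$ admits a Grothendieck construction if and only if it is cartesian. If there is one in $\cE$, then $\cE_{/B}\simeq n\Cat$ for some $B\in\cE$.
\end{theorem}
\begin{proof}
The cartesian structure is covered by Example~\ref{ex:pres}(1). Conversely, a Grothendieck construction gives a presentation by Theorem~\ref{thm:class}, and Proposition~\ref{prop:ncat} gives the last claim.

We first show that $I=\un$. A natural endomorphism of the identity functor of $n\Cat$ is trivial: by induction on $k$, it fixes the boundary of $C_k$, hence its top cell, hence all $k$-cells. An endomorphism $f$ of $I$ gives the natural endomorphism $-\otimes f$, so $f=\id$. By closedness $I$ is nonempty, so it has a constant endomorphism. Thus $I=\un$, and $\rho=\id$.

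For $E\to B$ in $\cE$ and $Y\to\Delta B$ in $n\Cat$, the projections give a map
\[ X\otimes(Y\times_{\Delta B}\Delta E)\to(X\otimes Y)\times_{\Delta B}\Delta E, \]
natural in $Y$. By (P2), it is invertible for $Y=y(v)$ with $v\colon B\to\bU_0$. By Lemma~\ref{lem:retract}, it is then invertible for the retract $b\colon\un\to\Delta B$. This says that the projections exhibit $X\otimes b^*E$ as a product. Since $b^*$ is essentially surjective, the monoidal structure is cartesian.
\end{proof}

\section{The representation theorem and weighted colimits}

In this section, $\cV$ is closed with a fixed presentation, and $\el$ is given by Construction~\ref{constr:int}. By Remark~\ref{rem:constant}, the presentation associated with $\el$ in \S\ref{sub:class} is the given one, so Lemma~\ref{lem:free} applies.

\subsection{The representation theorem}
An element $x\colon\un\to\bA_0$ is an \textbf{internal terminal object} if the projection $\bA_{/x}=y(x)\to\bA$ is invertible. We call the presentation \textbf{pointed} if $I\cong y(e)$ for some $e\colon\un\to\bU_0$, and we then fix such an isomorphism. A map $x\colon I\to FC$ is then the same as an element $(C,x)$ of $\el_\cC F$ over $(C,e)$.

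\begin{theorem}\label{thm:rep}
Suppose that the presentation is pointed. For $F\in\Psh(\cC)$ and $x\colon I\to FC$, the following are equivalent:
\begin{rome}
\item the map $\alpha_x\colon\cC(-,C)\to F$ determined by $x$ is invertible,
\item $(C,x)$ is an internal terminal object of $\el_\cC F$.
\end{rome}
Conversely, if the internal category of elements of the representable presheaf on $\one$ has an internal terminal object, then the presentation is pointed.
\end{theorem}
\begin{proof}
Let $P$ be a discrete fibration over $\bA$, and $\xi$ an element of $P$ over $z\colon\un\to\bA_0$. Unique lifting gives $P_{/\xi}\cong y(z)$. The projection $P_{/\xi}\to P$ becomes the map $y(z)\to P$ corresponding to $\xi$. So $\xi$ is terminal exactly when this map is invertible. For $\xi=(C,x)$, this map is $\el_\cC\alpha_x$ by Lemma~\ref{lem:free}, and Theorem~\ref{thm:equiv} gives the equivalence. For $P=\el_\one I$, we get the converse.
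\end{proof}

\subsection{Weighted colimits as conical internal colimits}
From now on the presentation is pointed. Let $G\colon\cI\to\cC$ be a $\cV$-functor and $W\in\Psh(\cI)$. A pair of an object $L\in\cC$ and a map $\lambda\colon W\to\cC(G-,L)$ is a \textbf{$W$-weighted colimit} of $G$ if the maps
\begin{equation}\label{eq:weighted}
\cV(X,\cC(L,C))\to\Psh(\cI)(W\otimes X,\cC(G-,C)),\qquad g\mapsto c(\lambda\otimes g),
\end{equation}
are bijective for all $X\in\cV$ and $C\in\cC$.

The category $\cV$ is complete. Indeed, it is extensive with finite limits by Theorem~\ref{thm:ext}. So families of maps $X\to Y_\sigma$ are maps $X\otimes\bigsqcup_\sigma I\to\bigsqcup_\sigma Y_\sigma$ over $\bigsqcup_\sigma\un$, and these are represented by a pullback of internal homs. It follows that $X\mapsto\Psh(\cI)(W\otimes X,F)$ is represented by an equalizer $\{W,F\}$ of products of internal homs. Thus \eqref{eq:weighted} is induced by a map $\cC(L,C)\to\{W,\cC(G-,C)\}$ in $\cV$, and our definition is the usual one.

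For an internal functor $K\colon\bI\to\bA$, a \textbf{cocone} with vertex $z\colon E\to\bA_0$ is an internal functor $\bI\times E\to y(z)$ over $\bA\times E$. A cocone with vertex $l\colon\un\to\bA_0$ is an \textbf{internal colimit} if, for every $z$, composition with it is a bijection from morphisms $l\circ{!}\to z$ in $\bA(E)$ to cocones with vertex $z$. For cartesian closed $\cE$, this is the definition in \cite[\S7.1]{MSV}, read on generalized elements. The pair $(L,\lambda)$ gives a cocone $\el_\cI W\to\el_\cC\cC(-,L)\cong y(L,e)$ under the composite
\begin{equation}\label{eq:diagram}
\el_\cI W\xrightarrow{\ \pi_W\ }\Int_\bU\cI\xrightarrow{\ \Int_\bU G\ }\Int_\bU\cC.
\end{equation}

Write $I_E$ for the free fibration on $e\circ{!}\colon E\to\bU_0$. For $u\colon E\to\bU_0$ and $W,F\in\Psh(\cI)$, let $\Phi_u(W,F)$ be the set of maps $W\otimes I_E\to F\otimes y(u)$ over $\Delta_\cI E$. For $\cI=\one$, this defines $\Phi_u$ on pairs of objects of $\cV$.

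\begin{lemma}\label{lem:cocones}
The pair $(L,\lambda)$ is an internal colimit of \eqref{eq:diagram} if and only if the maps
\begin{equation}\label{eq:internal}
\Phi_u(I,\cC(L,C))\to\Phi_u(W,\cC(G-,C)),\qquad f\mapsto(c\otimes y(u))(\lambda\otimes f),
\end{equation}
are bijective for all $C\in\cC$ and all $u$.
\end{lemma}
\begin{proof}
A map $z\colon E\to\bigsqcup_C\bU_0$ decomposes $E$ as a coproduct. By (P1), both morphisms to $z$ and cocones with vertex $z$ are given summand by summand. So it suffices to test $z=(C,u)$. By construction, the morphisms from $(L,e\circ{!})$ to $(C,u)$ form the left-hand set.

By (P2), we have $W\otimes I_E\cong W\times\Delta_\cI E$, so $\el_\cI(W\otimes I_E)\cong(\el_\cI W)\times E$. By Lemma~\ref{lem:free}, the pullback of $y(C,u)$ along $\Int_\bU G$ is $\el_\cI(\cC(G-,C)\otimes y(u))$. So the cocones form the right-hand set, by Theorem~\ref{thm:equiv}. The composite of the given cocone with $f$ is $\lambda\otimes I_E$ followed by the transpose of $f$ under \eqref{eq:yoneda}, which is the stated formula.
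\end{proof}

\begin{defn}\label{defn:rigid}
A \textbf{dual} of $u\colon E\to\bU_0$ is an object $u^\vee\in\cV$ with an element $\eta\in\Phi_u(I,u^\vee)$ such that the maps
\begin{equation}\label{eq:dual}
\cV(Y\otimes u^\vee,X)\to\Phi_u(Y,X),\qquad g\mapsto(g\otimes y(u))(Y\otimes\eta),
\end{equation}
are bijective for all $X,Y\in\cV$. The pointed presentation is \textbf{rigid} if every $u$ has a dual and the functors $\cV(u^\vee,-)$ jointly reflect isomorphisms.
\end{defn}

For $E=\un$, this is a dual of $y(u)$ in the usual monoidal sense.

\begin{theorem}\label{thm:colim}
If the presentation is rigid, then the following are equivalent for all $G$, $W$ and $(L,\lambda)$:
\begin{rome}
\item $(L,\lambda)$ is a $W$-weighted colimit of $G$,
\item $(L,\lambda)$ is an internal colimit of \eqref{eq:diagram}.
\end{rome}
Conversely, if $\cV$ is locally presentable and these conditions are always equivalent, then the presentation is rigid.
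\end{theorem}
\begin{proof}
Suppose that duals exist. The bijections \eqref{eq:dual} are natural in $X$ and $Y$, and commute with tensoring on the left. So they induce bijections $\Psh(\cI)(W\otimes u^\vee,F)\cong\Phi_u(W,F)$. These identify \eqref{eq:internal} with \eqref{eq:weighted} for $X=u^\vee$. Hence (ii) holds exactly when all functors $\cV(u^\vee,-)$ invert the maps
\begin{equation}\label{eq:comparison}
\cC(L,C)\to\{W,\cC(G-,C)\}.
\end{equation}
This proves the first assertion. We now prove the converse.

\emph{Existence of duals.}
Let $W,F\in\Psh(\cI)$ and $L=\{W,F\}$. Let $\cC$ be the $\cV$-category whose objects are $I$, $L$ and the values of $F$, with hom-objects determined by $\cV(X,\cC(A,B))\cong\cV(X\otimes B,A)$. Then $F$ defines a $\cV$-functor $G\colon\cI\to\cC$, and the universal map $W\otimes L\to F$ defines $\lambda$. The map \eqref{eq:weighted} is the bijection
\[ \cV(X\otimes C,L)\cong\Psh(\cI)(W\otimes X\otimes C,F), \]
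so (i) holds. Since $\cC(A,I)=A$, Lemma~\ref{lem:cocones} for $C=I$ gives a canonical bijection
\begin{equation}\label{eq:continuous}
\Phi_u(I,\{W,F\})\cong\Phi_u(W,F).
\end{equation}

Take $\cI$ free on a small category and $W$ constant at $I$. Then \eqref{eq:continuous} says that $\Phi_u(I,-)\colon\cV\to\Set$ preserves small limits. This functor is accessible, being a fiber of $\cV(I_E,-\otimes y(u))\to\cV(I_E,\Delta E)$. An accessible limit-preserving functor between locally presentable categories is a right adjoint \cite[Theorem~1.66]{AR}. So it is represented by a pair $(u^\vee,\eta)$. For $\cI=\one$, the map \eqref{eq:dual} is the composite of bijections
\[ \cV(Y\otimes u^\vee,X)\cong\cV(u^\vee,\{Y,X\})\cong\Phi_u(I,\{Y,X\})\cong\Phi_u(Y,X). \]

\emph{Reflection of isomorphisms.}
Let $f\colon X\to X'$ be inverted by all $\cV(u^\vee,-)$. Define $\cC$ with objects $A_0,A_1,L,D$ and
\[ \cC(A_k,L)=I,\quad\cC(L,L)=I\times I,\quad\cC(L,D)=X,\quad\cC(A_0,D)=X',\quad\cC(A_1,D)=\un. \]
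The other endomorphism objects are $I$, and the remaining hom-objects are $\emptyset$. The product monoid $I\times I$ acts on $\cC(A_k,L)$ through the projection $\pi_k$, and on $\cC(L,D)$ through $\pi_0$. The composition $\cC(A_0,L)\otimes\cC(L,D)\to\cC(A_0,D)$ is $f$.

Let $\cI$ be discrete on $A_0,A_1$, let $W=(I,I)$, and let $\lambda$ have identity components. The map \eqref{eq:comparison} is $\cC(L,C)\to\cC(A_0,C)\times\cC(A_1,C)$. It is the identity for $C=L$, it is invertible for $C=A_k$ because $\emptyset$ is strict, and it is $f$ for $C=D$. So (ii) holds. Then (i) holds, and $f$ is invertible.
\end{proof}

\begin{ex}
We return to the presentations of Example~\ref{ex:pres}, assuming that $\cV$ is closed.
\begin{enumerate}
\item The cartesian presentation is rigid, with $u^\vee=E$ and $\eta$ the diagonal. We recover statements (B) and (C) of \cite{MSV}, the version for limits by passing to opposite categories.
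\item The presentation of $\cE_{/M}$ is pointed by the unit of $M$. The set $\Phi_u(I,\un)$ consists of the left inverses of $u\colon E\to M$, and it is a singleton if $u$ has a dual. So rigidity forces $M$ to be a group. For a group we can take $u^\vee=(u^{-1}\colon E\to M)$, and every object has this form. Thus (A), (B) and (C) all hold, for instance, for simplicial sets over a simplicial group and for categories over a strict $2$-group.
\item The presentation of a Day convolution on $\cM$ is pointed by the unit of $\cM$. It is rigid if all objects of $\cM$ have left and right duals, with $u^\vee$ the coproduct of the duals of the representables $\cM(-,ux)$. For cubical sets with the geometric product and $u$ the $1$-cube, the set $\Phi_u(I,\un)$ has two elements. So this construction satisfies (A) and (B), but not (C).
\end{enumerate}
\end{ex}

\end{document}
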